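\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite,amsmath,amssymb,amsthm,mathtools}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\renewcommand{\mid}{\,|\,}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\Cs}{C_{\mathrm{sym}}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}

\begin{document}

\title{Transitivity Suffices for Scrambled Reed--Muller Codes on
Finite-State Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pfister, Kashyap, Chamberland, and Reeves showed that binary
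Reed--Muller (RM) codes, randomly scrambled in blocks of growing length,
achieve the symmetric capacity of indecomposable finite-state channels
(FSCs). We give a short proof of their theorem, for the same encoder and
decoder, that uses no capacity theorem for RM codes.

The proof is a union bound. A transitive linear code of rate $R$ has at
most $2^{R|T|}$ codewords supported on a set $T$, and scrambling makes
the likelihood of a wrong codeword small enough to offset this count.
The bound allows arbitrary dependence between blocks. It also shows that
the full-rank assumption on the channel can be dropped.
\end{abstract}

\section{Introduction}

Reed--Muller (RM) codes are now known to achieve capacity on erasure
channels~\cite{KKMPSU} and on all binary memoryless symmetric
channels~\cite{RP,AS}. Pfister, Kashyap, Chamberland, and
Reeves~\cite{PKCR} recently obtained a counterpart for finite-state
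channels (FSCs). Their transmitter cuts an RM codeword into blocks of $b$
bits and applies an independent random affine bijection to each block.
Their receiver splits the blocks into interleaves and applies maximum a
posteriori (MAP) decoding to each one. They show that, as $b\to\infty$,
the bit error probability vanishes at all rates below the symmetric
capacity $\Cs$.

The proof in~\cite{PKCR} is a reduction to memoryless channels. It
couples an interleave to independent channel uses, embeds the blocked
code in a larger code with more symbol symmetry, and invokes a non-binary
capacity-via-symmetry theorem drawn from~\cite{RPq}. That theorem needs
double transitivity, a puncturing property, and a full-rank channel.

This paper shows that the reduction can be avoided. The blocks must grow
in any case, so that little information is lost at their boundaries, and
on long blocks the scrambler already behaves like a random code. The
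argument has three parts.

\vspace{1mm}
\noindent\emph{(i) Few codewords share a support.}
If a linear code of rate $R$ is transitive, then at most $2^{Rbk}$ of its
codewords are supported on any given $k$ blocks.

\vspace{1mm}
\noindent\emph{(ii) Each wrong block is costly.}
A wrong block is scrambled to a uniformly random wrong input. Averaged
over the scramblers, a codeword with $k$ wrong blocks therefore has
likelihood about $2^{-\Cs bk}$ relative to the transmitted one.

\vspace{1mm}
\noindent\emph{(iii) Supports are cheap to enumerate.}
There are only $2^n$ subsets of $n$ blocks. For $k\ge\epsilon n$ and
large $b$, this factor is negligible against $2^{-(\Cs-R)bk}$. Thus, the
decoder errs on at most about $\epsilon n$ blocks.

\vspace{1mm}
We apply the bound after conditioning on the channel inputs and outputs,
which is why memory causes no difficulty.

\begin{thm}[Informal]
On any binary-input indecomposable FSC, RM codes with limiting rate below
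$\Cs$ and random affine scrambling of blocks of growing length have
vanishing symbol and bit error probability under MAP decoding.
\end{thm}

\noindent
Theorem~\ref{thm:main} gives the precise statement.

\section{Brief History of the Ingredients}
\label{sec:history}

The coding theorem for indecomposable FSCs is due to Blackwell, Breiman,
and Thomasian~\cite{BBT}; see also~\cite{Gallager}. The scheme studied
here comes from~\cite{PKCR}, as do the observations that scrambling makes
the channel input uniform and that each interleave is a shorter RM code.
The comparison of rates for nearby RM codes was used in~\cite{RP}.

A scrambled code is a concatenated code~\cite{Forney} whose inner codes
are random and have rate one. Concatenation with varying inner codes goes
back to Blokh and Zyablov~\cite{BZ}. The closest precedent for our method
is the work of Thommesen~\cite{Th83,Th87}, who grouped the words of a
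maximum distance separable (MDS) outer code by support and averaged over
independent inner codes. Guruswami and Rudra~\cite{GR} adapted this
approach to list decoding. We follow the same plan, with transitivity in
place of the MDS property, and measure the quality of a block by its
information density, as in Shannon's random-coding bound~\cite{Shannon}.

Part (i) rests on a standard device: the images of an information set
under a transitive group cover all coordinates evenly~\cite{BM,FL}. Rao
and Sprumont~\cite{RS} use a related argument to bound the weight
distribution of transitive codes. We claim no novelty for these
ingredients. The contribution is that together they prove the theorem
of~\cite{PKCR} directly.

\subsection{Organization}

Section~\ref{sec:background} collects elementary facts about FSCs and RM
codes. Section~\ref{sec:union} states the union bound, and
Section~\ref{sec:rm} applies it to RM codes. Section~\ref{sec:conclusion}
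discusses the limits of the method. The proofs are in the appendices.

\section{Background}
\label{sec:background}

\subsection{Preliminaries}

Logarithms are base $2$ and $[n]\coloneqq\{0,\ldots,n-1\}$. A binary
linear code is \emph{transitive} if the coordinate permutations that
preserve it act transitively on the coordinates. We view a word $e$ of
length $bn$ as $n$ blocks $e_w\in\F_2^b$, $w\in[n]$. Its \emph{block
support} is $\{w: e_w\ne0\}$, and $|e|$ denotes the size of this set.

\subsection{Finite-State Channels}

A binary-input FSC has a finite output alphabet $\cY$ and a finite state
set $\cS$. On input $u$ in state $s$, it outputs $y$ and moves to state
$s'$ with probability $P(y,s'\mid u,s)$. It is \emph{indecomposable} (an
IFSC) if the effect of the initial state $S_0$ on the law of the state
$S_t$ tends to zero as $t\to\infty$, uniformly over input sequences. Its
\emph{symmetric capacity} is
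\[
\Cs\coloneqq\lim_{t\to\infty}\tfrac1t I(U^t;Y^t\mid S_0=s),
\]
where $U^t$ consists of $t$ i.i.d.\ uniform inputs and $Y^t$ is the
output. For an IFSC, this limit exists and is the same for every
$s$~\cite{BBT,Gallager}.

Under uniform inputs, the state is a Markov chain. Let $\Phi$ be its
transition matrix and $\pi$ a stationary distribution. Averaging the
definition of indecomposability over the inputs shows that the rows of
$\Phi^t$ approach one another. Since $\pi=\pi\Phi^t$ is a mixture of
these rows, we have
\begin{equation}\label{eq:eta}
\eta(t)\coloneqq\max_{s}\|\Phi^t(s,\cdot)-\pi\|_{\mathrm{TV}}\to0 .
\end{equation}

\begin{defn}
The \emph{stationary block channel} $W(y\mid u)$ is the law of $b$
outputs $y\in\cY^b$ given $b$ inputs $u\in\F_2^b$ when $S_0\sim\pi$. Its
\emph{information density} is
\[
\imath(u,y)\coloneqq
\log\frac{W(y\mid u)}{2^{-b}\sum_{u'}W(y\mid u')}.
\]
\end{defn}

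The next lemma is the usual asymptotic equipartition property.

\begin{lem}\label{lem:aep}
If $(U,Y)$ has law $2^{-b}W(y\mid u)$, then
\[
\delta_b\coloneqq\E\left|\tfrac1b\,\imath(U,Y)-\Cs\right|\to0
\quad\text{as }b\to\infty.
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:background}.
\end{proof}

\subsection{Reed--Muller Codes}

The code $\RM(r,m)$ consists of the evaluations on $\F_2^m$ of all
polynomials of degree at most $r$. Coordinate $\ell\in[2^m]$ is the point
given by the binary digits of $\ell$. Translations of $\F_2^m$ preserve
degree, so the code is transitive. Fixing $g$ of the variables maps
$\RM(r,m)$ linearly onto $\RM(r,m-g)$. The rate is
$R(r,m)=2^{-m}\sum_{i\le r}\binom mi$.

\begin{lem}\label{lem:rate}
Every $R\in[0,1]$ is the limit of some sequence $R(r_m,m)$. Moreover, for
$0\le g<m$,
\[
R(r,m-g)\le R(r,m)+g/\sqrt{m-g}.
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:background}.
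\end{proof}

\section{Capacity via Transitivity}
\label{sec:union}

The structure of the code enters the union bound only through the
following count.

\begin{lem}\label{lem:support}
Let $\cC$ be a transitive binary linear code of rate at most $\rho$. For
any set $T$ of coordinates, at most $2^{\rho|T|}$ codewords vanish
outside $T$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:union}.
\end{proof}

In the next theorem, $\lambda(e)$ will be the likelihood of the
transmitted codeword plus $e$, relative to that of the transmitted
codeword.

\begin{thm}[Distant codewords are negligible]\label{thm:union}
Let $\cC\subseteq(\F_2^b)^n$ be a transitive binary linear code of rate
at most $\rho<\Cs$. Let $(U,Y)=(U_w,Y_w)_{w\in[n]}$ have any joint law
under which each pair has law $2^{-b}W(y\mid u)$. Let
$A_0,\ldots,A_{n-1}$ be uniform invertible $b\times b$ binary matrices,
independent of each other and of $(U,Y)$. For $\epsilon>0$, define
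\[
\lambda(e)\coloneqq\prod_{w\in[n]}
\frac{W(Y_w\mid U_w+A_we_w)}{W(Y_w\mid U_w)},\quad
Z\coloneqq\sum_{\substack{e\in\cC\\|e|\ge\epsilon n}}\lambda(e),
\]
and $\gamma\coloneqq\epsilon(\Cs-\rho)/4$. If $b\ge2/\gamma$, then
\[
\Pr\big(Z\ge2^{-\gamma bn}\big)\le\delta_b/\gamma+2^{-\gamma bn}.
\]
\end{thm}
\begin{proof}
See Appendix~\ref{app:union}.
\end{proof}

\section{RM Codes on FSCs via Block Scrambling}
\label{sec:rm}

\subsection{Scrambling and Interleaves}

We recall the scheme of~\cite{PKCR}. Let $b=2^h$, $d=2^g$, and
$n=2^{m-h-g}$. A uniformly random codeword of $\RM(r,m)$ is cut into $nd$
consecutive blocks $X_j\in\F_2^b$, and block $j$ is sent as
\[
U_j=\varphi_j(X_j)\coloneqq A_jX_j+\beta_j .
\]
The invertible matrices $A_j$ and the vectors $\beta_j$ are uniform,
independent, and known to the receiver.

For $z\in[d]$, \emph{interleave $z$} consists of the $n$ blocks with
$j\equiv z\pmod d$. Selecting it fixes $g$ binary digits of the
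coordinate index, so it carries a uniform codeword of $\RM(r,m-g)$. When
discussing one interleave, we index its blocks by $w\in[n]$ and write
$X,U,Y$ for its codeword, input, and output.

\subsection{MAP Decoding}

We consider two likelihoods for an input $u\in(\F_2^b)^n$ of an
interleave, given its output $y$:
\[
M(u)\coloneqq\prod_{w\in[n]}W(y_w\mid u_w),\quad
L(u)\coloneqq\Pr(Y=y\mid U=u).
\]
The \emph{product likelihood} $M$ treats the blocks as independent. The
\emph{exact likelihood} $L$ is computed with $S_0\sim\pi$ and uniform
inputs on the other interleaves. For $\Lambda\in\{M,L\}$, the receiver
forms the posterior
\[
Q(c)\propto\Lambda\big((\varphi_w(c_w))_{w\in[n]}\big),\qquad
c\in\RM(r,m-g).
\]
A \emph{MAP decoder} maximizes either $Q$ itself, its marginal on each
block (symbol-MAP), or its marginal on each bit (bit-MAP). Ties are broken
arbitrarily, and the output is arbitrary if all likelihoods vanish. The
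decoder analyzed in~\cite{PKCR} is symbol-MAP with $\Lambda=M$.

The \emph{symbol error probability} is the expected fraction of blocks
that are decoded incorrectly. It is an upper bound on the \emph{bit error
probability}, the expected fraction of incorrect bits.

\subsection{Main Result}

\begin{thm}[Scrambled RM codes achieve $\Cs$]\label{thm:main}
Consider a binary-input IFSC with any initial state distribution, and let
$0\le R<\Cs$. Suppose that $h=h(m)$ and $g=g(m)$ satisfy
\[
h\to\infty,\quad h=o(m),\quad g\to\infty,\quad g=o(\sqrt m).
\]
Let $\RM(r_m,m)$ be any sequence of RM codes with rates tending to $R$;
such sequences exist. If the blocks are scrambled as above and each
interleave is decoded by any of the above MAP decoders, then the symbol
and bit error probabilities tend to zero as $m\to\infty$.

If $S_0\sim\pi$, the condition $g\to\infty$ may be omitted. In
particular, one may take $g=0$ and decode the whole code at once.
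\end{thm}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

This contains the main theorem of~\cite[Sec.~V-C]{PKCR}, without its
full-rank hypothesis. The proof in~\cite[App.~C]{PKCR} lets $h$ grow
sufficiently slowly and chooses $g$ so that the blocks of an interleave
are nearly independent. The proof here treats every admissible pair $h,g$
in the same way.

With those choices and a stationary start, the argument of~\cite{PKCR}
also controls the error probability at each individual position. The
following supplement, which Theorem~\ref{thm:main} does not use, recovers
that conclusion.

\begin{prop}[Worst position]\label{prop:worst}
In Theorem~\ref{thm:main}, let $S_0\sim\pi$. The error probability of
symbol-MAP decoding tends to zero uniformly over blocks, and that of
bit-MAP decoding uniformly over bits, in each of these cases:
\begin{enumerate}
\item[(a)] $\Lambda=M$ and, as arranged in~\cite{PKCR}, the law of the
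pairs $(U_w,Y_w)_{w\in[n]}$ is within $o(1)$ of the product of its
marginals in total variation;
\item[(b)] $\Lambda=L$, with no further assumption.
\end{enumerate}
\end{prop}
\begin{proof}
See Appendix~\ref{app:worst}.
\end{proof}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

With scrambled blocks of growing length, achieving the symmetric capacity
requires only a count of codewords by support and the asymptotic
equipartition property. The method also indicates where finer properties
of RM codes are needed.

\begin{itemize}
\item \emph{Fixed blocks or no scrambling.} Our argument uses
$b\to\infty$, as the theorem of~\cite{PKCR} assumes, and does not reprove
the fixed-alphabet results of~\cite{RP,AS,RPq}. Transitivity is not enough
for fixed $b$. Indeed, a direct sum of copies of one transitive code of
length $b$ is transitive, but its error probability on a noisy binary
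symmetric channel stays bounded away from zero. The question
in~\cite{PKCR} of removing the scrambler is not addressed here.

\item \emph{Codeword error.} Theorem~\ref{thm:union} says nothing about
codewords that differ from the transmitted one in few blocks. For slowly
growing $b$, the same example shows that excluding them takes more than
transitivity.
\end{itemize}

\appendices

\section{Proofs of Lemmas~\ref{lem:aep} and~\ref{lem:rate}}
\label{app:background}

\begin{proof}[Proof of Lemma~\ref{lem:aep}]
The Shannon--McMillan theorem~\cite{McMillan} states that, for a
stationary ergodic process $V$ on a finite alphabet,
$-\frac1b\log p(V_0,\ldots,V_{b-1})$ converges in $L^1$ to the entropy
rate. With $S_0\sim\pi$ and uniform inputs, the input--output process is
stationary. By~\eqref{eq:eta} it is mixing, and hence ergodic. Since
\[
\imath(U,Y)=b+\log p(U,Y)-\log p(Y),
\]
it follows that $\imath(U,Y)/b$ converges in $L^1$ to a constant. Taking
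expectations, this constant is $\lim I(U;Y)/b$. It equals $\Cs$ because
conditioning on $S_0$ changes mutual information by at most $\log|\cS|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rate}]
Let $B_k$ count the heads in the first $k$ tosses of a fair coin. Then
$R(r,m)=\Pr(B_m\le r)$, and $B_k$ takes each value with probability at
most $1/\sqrt k$. Thus, $R(r,m)$ rises from $2^{-m}$ to $1$ in steps of at
most $1/\sqrt m$, which gives the first claim. Since $B_m\le B_{m-g}+g$,
\[
R(r,m-g)-R(r,m)\le\Pr(r-g<B_{m-g}\le r),
\]
and the right side is at most $g/\sqrt{m-g}$.
\end{proof}

\section{Proofs of Lemma~\ref{lem:support} and Theorem~\ref{thm:union}}
\label{app:union}

\begin{proof}[Proof of Lemma~\ref{lem:support}]
Let $I$ be an information set, that is, a set of $\dim\cC$ coordinates
whose values determine the codeword. Let $\sigma$ be a uniformly random
permutation preserving $\cC$. Then $\sigma(I)$ is also an information
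set, and by transitivity it contains each coordinate with probability
equal to the rate. Hence, some $\sigma$ satisfies
$|\sigma(I)\cap T|\le\rho|T|$. A codeword that vanishes outside $T$ is
determined by its values on $\sigma(I)\cap T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Let $\imath_w=\imath(U_w,Y_w)$ and $D=\sum_w|\imath_w-b\Cs|$, so that
$\E[D]=bn\delta_b$.

Condition on $(U,Y)$. The factors of $\lambda(e)$ are then independent,
and those with $e_w=0$ equal $1$. If $e_w\ne0$, then $A_we_w$ is uniform
on the nonzero vectors, so factor $w$ has mean at most
\[
\frac{\sum_uW(Y_w\mid u)}{(2^b-1)\,W(Y_w\mid U_w)}\le2^{1-\imath_w}.
\]
Thus, a word $e$ with block support $J$ satisfies
\[
\E[\lambda(e)\mid U,Y]\le2^{\sum_{w\in J}(1-\imath_w)}
\le2^{n+D-\Cs b|J|}.
\]
By Lemma~\ref{lem:support}, at most $2^{\rho b|J|}$ codewords have block
support $J$. Summing over the at most $2^n$ sets $J$ with
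$|J|\ge\epsilon n$ gives
\[
\E[Z\mid U,Y]\le2^{2n+D-(\Cs-\rho)\epsilon bn}\le2^{D-3\gamma bn}.
\]
By Markov's inequality, $\Pr(D>\gamma bn)\le\delta_b/\gamma$. When
$D\le\gamma bn$, the same inequality bounds the conditional probability
of $Z\ge2^{-\gamma bn}$ by $2^{-\gamma bn}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\begin{proof}
Fix $\epsilon>0$ and $\rho\in(R,\Cs)$, and define $\gamma$ as in
Theorem~\ref{thm:union}. By Lemma~\ref{lem:rate}, sequences $r_m$ with the
stated property exist, and the transitive code $\cC=\RM(r_m,m-g)$ has rate
at most $\rho$ for large $m$. In Steps~1--3, we assume $S_0\sim\pi$ and
fix an interleave. The bounds do not depend on which one.

\step{Step 1: Apply the union bound}
Given the codeword and all the matrices $A_j$, the shifts $\beta_j$ make
the channel input uniform. Hence, the input bits are i.i.d.\ uniform, and
the inputs and outputs are jointly independent of the codeword and the
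matrices. By stationarity, each $(U_w,Y_w)$ has law $2^{-b}W(y\mid u)$.

The candidate $X+e$ is scrambled to $U+Ae\coloneqq(U_w+A_we_w)_w$.
Therefore,
\[
Z_\Lambda\coloneqq\sum_{\substack{e\in\cC\\|e|\ge\epsilon n}}
\frac{Q(X+e)}{Q(X)}
=\sum_{\substack{e\in\cC\\|e|\ge\epsilon n}}
\frac{\Lambda(U+Ae)}{\Lambda(U)},
\]
and $Z_M$ is the variable $Z$ of Theorem~\ref{thm:union}. Since
$b\to\infty$, that theorem and Lemma~\ref{lem:aep} show that
$Z_M<2^{-\gamma bn}$ with probability tending to one.

\step{Step 2: The exact likelihood}
This step is needed only for $\Lambda=L$. Let
$\kappa=\max\{1/\pi(s):\pi(s)>0\}$. Every block starts in a state with
$\pi(s)>0$, and from such a state its channel law is at most $\kappa W$.
The chain rule then gives $L(u)\le\kappa^nM(u)$ for all $u$, so
\[
Z_L\le\kappa^n\,\frac{M(U)}{L(U)}\,Z_M .
\]
Given $U$, the output has law $L$, so $\E[M(U)/L(U)]\le1$. By Markov's
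inequality and Step~1, $Z_L\le(\kappa2^{-\gamma b/2})^n$ with probability
tending to one. Thus, $Z_\Lambda\to0$ in probability for both
likelihoods.

\step{Step 3: Count the wrong blocks}
We claim that every MAP decoder errs on at most $2n(\epsilon+Z_\Lambda)$
blocks. If a maximizer of $Q$ has $\epsilon n$ or more wrong blocks, then
$Z_\Lambda\ge1$, which proves the claim for that decoder. If the
symbol-MAP or bit-MAP decoder errs in block $w$, then
$q_w\coloneqq Q(\{c:c_w\ne X_w\})\ge\frac12$. The claim follows because
\begin{equation}\label{eq:count}
\sum_{w\in[n]}q_w=\sum_{e\in\cC}Q(X+e)\,|e|\le\epsilon n+nZ_\Lambda .
\end{equation}
The fraction of wrong blocks is at most $1$ and $Z_\Lambda\to0$ in
probability, so the symbol error probability is at most $2\epsilon+o(1)$.
As $\epsilon$ is arbitrary, this proves the theorem for $S_0\sim\pi$,
without using $g\to\infty$.

\step{Step 4: Arbitrary initial state}
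The state after the first block is independent of the codeword, the
matrices, and all later inputs. Its law is within $\eta(b)$ of $\pi$ in
total variation. Hence, the error probability of each interleave $z\ne0$
exceeds its stationary value by at most $\eta(b)$. Interleave $0$ holds a
fraction $1/d$ of the blocks. The overall error probability therefore
increases by at most $\eta(b)+1/d$, which tends to zero.
\end{proof}

\section{Proof of Proposition~\ref{prop:worst}}
\label{app:worst}

\begin{proof}
(a) An error in block $w$ implies the event $E_w=\{q_w\ge\frac12\}$, where
\[
q_w=\sum_{e\in\cC:\,e_w\ne0}\lambda(e)\Big/\sum_{e\in\cC}\lambda(e)
\]
depends only on the triples $(A_v,U_v,Y_v)_{v\in[n]}$. Suppose first that
these triples are i.i.d. Theorem~\ref{thm:union} and~\eqref{eq:count}
still apply, and give $\frac1n\sum_w\Pr(E_w)\to0$. Translations of the
variables that index the blocks preserve $\cC$ and permute the blocks
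transitively, without reordering the bits inside them. Hence, $\Pr(E_w)$
is the same for all $w$, and it tends to zero. Returning to the actual
law changes each $\Pr(E_w)$ by $o(1)$, uniformly in $w$.

(b) Consecutive blocks of an interleave are separated by $b(d-1)$ uniform
inputs. Given the earlier pairs, the law of $(U_w,Y_w)$ is thus within
$\eta(b(d-1))$ of its marginal. Summing over $w$ bounds the distance
in~(a) by $n\,\eta(b(d-1))$. The largest total variation distance between
two rows of $\Phi^t$ is submultiplicative in $t$~\cite[Sec.~4.4]{LP} and
tends to zero, so $\eta$ decays exponentially. Since $n\le2^m$, the
hypothesis of~(a) holds when $g$ is replaced by
$g'=\max\{g,\lceil2\log m\rceil\}=o(\sqrt m)$.

The transmission does not depend on $g$, and every $g'$-interleave lies
inside a $g$-interleave. With $\Lambda=L$, symbol-MAP and bit-MAP decoding
minimize the error probability at each position among all decoders that
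observe the $g$-interleave. They are therefore at least as good as the
decoders of~(a) with parameter $g'$.
\end{proof}

\end{document}
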